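\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{convention}[thm]{Convention}
\numberwithin{equation}{section}

\begin{document}
\title{Compactness of complete Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Myers' theorem for the complex Bakry--\'Emery curvature: a complete K\"ahler manifold with $\Ric(\omega)+\ddb f\ge\omega$ is compact if $f$ is bounded, or has slow linear growth. No further bound on the derivatives of $f$, the curvature or the injectivity radius is needed. It follows that a complete Hermitian manifold with uniformly positive Chern--Ricci curvature is compact if its Chern scalar curvature grows subexponentially. Both orders of growth are optimal.
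\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $M$ be a connected complex manifold of dimension $n$. If $M$ has a complete K\"ahler metric with $\Ric(\omega)\ge\omega$, then it is compact by Myers' theorem \cite{Mye41}, and hence Fano. The positivity one usually meets in complex geometry is that of an \emph{arbitrary} metric on $-K_M$, whose curvature has the form $\Ric(\omega)+\ddb f$. The subject of this note is whether such positivity still forces compactness.

There are two versions of the problem.

\begin{ques}[K\"ahler case]\label{q-k}
Let $\omega$ be a complete K\"ahler metric on $M$ with $\Ric(\omega)+\ddb f\ge\omega$ for a bounded smooth function $f$. Is $M$ compact?
\end{ques}

\begin{ques}[Hermitian case]\label{q-h}
Let $h$ be a complete Hermitian metric on $M$ whose Chern--Ricci form $\Ric(h)=-\ddb\log\det h$ satisfies $\Ric(h)\ge h$. When is $M$ compact?
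\end{ques}

The Riemannian counterpart of Question \ref{q-k}, for the tensor $\Ric+\operatorname{Hess}f$, is a theorem of Wei and Wylie \cite{WW09}. It answers Question \ref{q-k} when $\nabla f$ is real holomorphic, which is the setting of \cite{MW15}. In general $\ddb f$ is only the $J$-invariant part of the Hessian. The second variation along a geodesic $\gamma$ then leaves the term $\operatorname{Hess}f(J\dot\gamma,J\dot\gamma)$, which cannot be integrated by parts. For Hermitian metrics the torsion causes a similar difficulty.

The answer is also classical when $M$ covers a compact manifold and all the data descend. One can then use Yau's theorem \cite{Kob61,Yau78}, or the $L^2$-index theorem \cite{Ati76,Tak00}; see \cite{Bra21,Bei26} for recent uses of $L^2$ methods on coverings. Diameter estimates without a lower Ricci bound were obtained in \cite{GPSS24}, on manifolds which are compact to begin with. We have not found an answer to either question in the literature without such extra structure.

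Our main result answers Question \ref{q-k}, and allows $f$ to grow. We write $r$ for the distance from a fixed point.

\begin{thm}\label{thm-k}
Let $\omega$ be a complete K\"ahler metric on $M$, and let $f$ be a smooth real function with
\[
\Ric(\omega)+\ddb f\ge\omega\qquad\text{and}\qquad |f|\le cr+A,
\]
where $0\le c<2\sqrt2$. Then $M$ is compact, and hence Fano. If $c=0$, the diameter of $M$ is bounded in terms of $n$ and $A$ only.
\end{thm}

The statement fails for $c=4$, even if $f$ is bounded from below, or from above (Example \ref{ex-k}). So linear growth is the right order. We do not determine the best constant, which lies between $2\sqrt2$ and $4$.

The proof rests on the identity $\mathcal O_M=K_M\otimes K_M^{-1}$, which makes $L^2$-vanishing available for functions. Since $L^2$ holomorphic functions on $M$ turn out to be constant, the vanishing becomes a Poincar\'e inequality. It remains valid with quasi-plurisubharmonic weights, and shows that such a weight cannot be very negative unless its support is large. There is no group action and no index theorem to exploit this. Instead we construct weights whose support has controlled volume. A first weight, with a logarithmic pole, shows that the volume of $M$ is finite. A second one, an envelope built from a solution of the Poisson equation, shows that unit balls cannot have small volume.

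Here is a first consequence. It requires no transverse invariant measure.

\begin{cor}\label{cor-lam}
Let $\mathcal L$ be a compact lamination by complex manifolds. Suppose that its leafwise anticanonical bundle has a metric of positive curvature, smooth along the leaves and with all leafwise derivatives continuous on $\mathcal L$. Then every leaf is compact, and the diameters of the leaves are bounded.
\end{cor}

For Question \ref{q-h}, the deciding quantity is the growth of the Chern scalar curvature $S=\operatorname{tr}_h\Ric(h)$. No condition on the torsion is needed.

\begin{thm}\label{thm-h}
Let $h$ be a complete Hermitian metric on $M$ with $\Ric(h)\ge h$, and let $r_h$ be the distance from a fixed point.
\begin{enumerate}
\item If $S\le Ce^{ar_h}$ with $0\le a<2\sqrt2/n$, then $M$ is compact. If $S\le C$, the diameter is bounded in terms of $n$ and $C$.
\item If $h$ is balanced, then its volume and $\pi_1(M)$ are finite, whatever the growth of $S$.
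\end{enumerate}
For every $n\ge2$, the unit ball of $\mathbb C^n$ has a complete Hermitian metric with $\Ric(h)\ge h$ and $S\le Ce^{Cr_h}$.
\end{thm}

We close the introduction by recording where the tools come from.

\begin{rem}
Playing $L^2$-vanishing against the absence of $L^2$ holomorphic functions is the mechanism of \cite{Tak00}. Using a convex function of a weight to control its gradient goes back to \cite{DF83}. Weights defined by sections that vanish to high order appear in \cite{Ber07}, and are related to the Hele-Shaw flow \cite{RWN15}. The comparison of the Laplace and Monge--Amp\`ere operators in Section \ref{s-diam} is an idea of \cite{GPS24,GPSS24}. We carry it out with envelopes, in the spirit of \cite{GL21}, so that no Monge--Amp\`ere equation has to be solved on $M$.
\end{rem}

\begin{convention}
The Riemannian metric of $\omega$ is $\omega(\cdot,J\cdot)$, and $dV=\omega^n/n!$. Thus $|\db u|^2=\frac12|\nabla u|^2$ for real $u$, and $\Delta=\operatorname{tr}_\omega\ddb$ is half the Riemannian Laplacian. A quasi-plurisubharmonic function $\varphi$ is \emph{$\theta$-psh} if $\theta+\ddb\varphi\ge0$. For $\varphi\le0$ we put $N_\varphi=\{\varphi<0\}$.
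\end{convention}

\section{Preliminaries}
Until Section \ref{ss-app}, $\omega$ is a complete K\"ahler metric, $f$ is smooth, and
\[
\mu:=e^{-f}dV,\qquad \Theta:=\Ric(\omega)+\ddb f\ge\omega .
\]
In particular every $\omega$-psh function is $\Theta$-psh.

\subsection{$L^2$-estimates}
The volume form $\mu$ is a metric on $L=K_M^{-1}$ with curvature $\Theta$. We identify $(0,q)$-forms with $L$-valued $(n,q)$-forms; their $L^2$-norms are then taken with respect to $\mu$. We use three known results.

\begin{thm}[{\cite[Th\'eor\`eme 5.1]{Dem82}}]\label{t-dem}
Let $\kappa$ be a quasi-plurisubharmonic function. Let $\Xi$ be an almost everywhere positive $(1,1)$-form with $L^1_{\rm loc}$ coefficients such that $\Theta+\ddb\kappa\ge\Xi$. Let $g$ be a $\db$-closed $(0,1)$-form with $L^2_{\rm loc}$ coefficients. Then $\db u=g$ has a solution with
\[
\int_M|u|^2e^{-\kappa}\mu\le\int_M|g|^2_\Xi\, e^{-\kappa}\mu ,
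\]
provided that the right hand side is finite.
\end{thm}

\begin{thm}[\cite{Yau76}]\label{t-yau}
On a complete connected Riemannian manifold, every square integrable harmonic function is constant.
\end{thm}

Let $H_m$ be the Hilbert space of $L^2$ holomorphic sections of $K_M\otimes L^m$, where $K_M$ has the metric induced by $\omega$ and we integrate against $dV$. The \emph{Bergman function} of a closed subspace of $H_m$ is $\sum_j|\sigma_j|^2$, for any orthonormal basis $(\sigma_j)$ of it. Its value at $x$ is the maximum of $|\sigma(x)|^2$ over the unit sphere of the subspace. Let $B_m$ be the Bergman function of $H_m$.

\begin{thm}[{\cite{Tia90},\ \cite[Theorem 6.1.1]{MM07}}]\label{t-berg}
The functions $m^{-n}B_m$ converge to $(2\pi)^{-n}\Theta^n/\omega^n\ge(2\pi)^{-n}$, uniformly on compact sets.
\end{thm}

Because of the twist by $K_M$, this needs only the completeness of $\omega$ and the inequality $\Theta\ge\omega$.

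\subsection{Monge--Amp\`ere measures}
We use the local theory of bounded psh functions \cite{BT82,GZ17}. They lie in $W^{1,2}_{\rm loc}$, their wedge products are defined, and one can integrate by parts against compactly supported functions. Moreover, for bounded psh functions $u_1\le u_2$, Demailly's inequality for the maximum gives
\begin{equation}\label{e-contact}
(\ddb u_1)^n\le(\ddb u_2)^n\qquad\text{on }\{u_1=u_2\}.
\end{equation}
Write $\omega_\varphi=\omega+\ddb\varphi$. The next lemma says that no mass escapes to infinity.

\begin{lem}\label{l-mass}
If $\vol(M)<\infty$, then $\int_M\omega_\varphi^n=\int_M\omega^n$ for every bounded $\omega$-psh function $\varphi$.
\end{lem}

\begin{proof}
We may assume $0\le\varphi\le b$. Put $W=\int\omega^n$ and $T=\omega_\varphi^j\wedge\omega^{n-1-j}$. By induction on $j$, it is enough to show that $\int T\wedge\omega=W$ implies $\int T\wedge\omega_\varphi=W$.

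By completeness there are smooth compactly supported functions $\chi_k\ge0$ which increase to $1$ and satisfy $|\partial\chi_k|\le1/k$. Let $I_k=\int\chi_k^2\,i\partial\varphi\wedge\db\varphi\wedge T$. We have
\[
i\partial\varphi\wedge\db\varphi\wedge T\le\big(\tfrac12\ddb\varphi^2+b\,\omega\big)\wedge T .
\]
Multiplying by $\chi_k^2$, integrating by parts and applying Cauchy--Schwarz, we get $I_k\le bW+\frac{2b}{k}(WI_k)^{1/2}$. So $I_k$ is bounded, and
\[
\Big|\int\chi_k^2\,(\omega_\varphi-\omega)\wedge T\Big|\le\frac2k\,(WI_k)^{1/2}\longrightarrow0 .
\]
The claim follows by monotone convergence.
\end{proof}

\section{Finiteness of the volume}

\subsection{Holomorphic functions}
Consider the following Liouville property:
\begin{equation}\label{L}
\text{every holomorphic function in }L^2(M,\mu)\text{ is constant.}\tag{L}
\end{equation}
If $f$ is bounded from above, it follows from Theorem \ref{t-yau}. To allow linear growth, we add a decay estimate of Agmon type.

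\begin{lem}\label{l-liou}
Assume $f\le cr+A$ with $0\le c<2\sqrt2$. Then \eqref{L} holds. If moreover $\mu(M)<\infty$, then $\int e^{\delta r}\mu<\infty$ for every $\delta<2\sqrt2$.
\end{lem}

\begin{proof}
Fix $\delta\in[c,2\sqrt2)$. Let $D=\db+\db^*$, acting on $(0,\bullet)$-forms in $L^2(\mu)$. By completeness $D$ is essentially self-adjoint, and by the Bochner--Kodaira inequality $D^2\ge1$ in degree one.

Let $F$ be a smooth function with compact support. Put $g=\db F$ and $\alpha=(D^2)^{-1}g$. Then $\db\alpha=0$, and the orthogonal projection of $F$ onto the holomorphic functions is $PF=F-D\alpha$. For $t>0$, the function $\rho=\exp(\frac\delta2\min(r,t))$ is bounded and Lipschitz, with $|\db\rho|^2\le\delta^2\rho^2/8$. The commutator $[D,\rho]$ multiplies pointwise norms by $|\db\rho|$. Hence
\[
\|\rho\alpha\|^2\le\|D(\rho\alpha)\|^2=\operatorname{Re}\langle g,\rho^2\alpha\rangle+\big\||\db\rho|\,\alpha\big\|^2\le\|\rho g\|\,\|\rho\alpha\|+\frac{\delta^2}8\|\rho\alpha\|^2 .
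\]
As $\delta^2<8$, this bounds $\|\rho\alpha\|$, $\|D(\rho\alpha)\|$ and therefore $\|\rho D\alpha\|$, independently of $t$. Thus
\[
PF\in L^2(e^{\delta r}\mu)\subset L^2(dV).
\]
Holomorphic functions on a K\"ahler manifold are harmonic, so $PF$ is constant by Theorem \ref{t-yau}. The functions $PF$ are dense among the holomorphic functions in $L^2(\mu)$, which gives \eqref{L}. If $\mu(M)<\infty$, choose $F$ with $\int F\mu\ne0$. Then $PF$ is a nonzero constant in $L^2(e^{\delta r}\mu)$.
\end{proof}

\subsection{A weighted Poincar\'e inequality}
The following lemma is used in both halves of the proof.

\begin{lem}\label{l-poin}
Assume \eqref{L}. Let $\varphi\le0$ be a bounded $\Theta$-psh function, and let $\zeta$ be a real locally Lipschitz function with $\int_{N_\varphi}(\zeta^2+|\db\zeta|^2)\mu<\infty$. For $0<\epsilon\le\frac14$ put
\[
\kappa=\epsilon(\varphi+e^\varphi),\qquad F=\zeta\,(1-e^\varphi).
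\]
Then there is a constant $b\in\mathbb C$ such that
\[
\int_M|F-b|^2e^{-\kappa}\mu\le\frac1\epsilon\int_{N_\varphi}\zeta^2\mu+\frac1{1-2\epsilon}\int_M(1-e^\varphi)^2|\db\zeta|^2e^{-\kappa}\mu .
\]
If $\mu(M)=\infty$, then $b=0$.
\end{lem}

\begin{proof}
We have $\ddb\kappa=\epsilon(1+e^\varphi)\ddb\varphi+\epsilon e^\varphi i\partial\varphi\wedge\db\varphi$, and therefore
\[
\Theta+\ddb\kappa\ge\Xi:=(1-2\epsilon)\,\omega+\epsilon e^\varphi\,i\partial\varphi\wedge\db\varphi .
\]
Write $\db F=(1-e^\varphi)\db\zeta-\zeta e^\varphi\db\varphi$. Pair this with a tangent vector and apply Cauchy--Schwarz, matching the two terms with the two summands of $\Xi$. This gives
\[
|\db F|_\Xi^2\le\frac{(1-e^\varphi)^2|\db\zeta|^2}{1-2\epsilon}+\frac{\zeta^2e^\varphi}{\epsilon}.
\]
Furthermore $\db F=0$ almost everywhere on $\{\varphi=0\}$, and $e^{\varphi-\kappa}\le1$. So Theorem \ref{t-dem} provides $u$ with $\db u=\db F$, such that $\int|u|^2e^{-\kappa}\mu$ is at most the right hand side in the statement.

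Since $\kappa$ is bounded, both $u$ and $F$ lie in $L^2(\mu)$. By \eqref{L}, the holomorphic function $F-u$ is a constant $b$. It is square integrable, so it vanishes if $\mu(M)=\infty$.
\end{proof}

\subsection{Construction of poles}
We now show that infinite volume leaves room for a pole of any order.

\begin{lem}\label{l-pole}
Assume $\vol(M)=\infty$. Let $z$ be local coordinates centred at $p\in M$, and let $\lambda\ge1$ be an integer. Then there is a $\Theta$-psh function $\varphi\le0$ such that $\vol(N_\varphi)<\infty$ and $\varphi\le\lambda\log|z|^2+O(1)$ near $p$.
\end{lem}

\begin{proof}
Let $H'_m\subset H_m$ consist of the sections which vanish to order at least $\lambda m$ at $p$, and let $B'_m\le B_m$ be its Bergman function. Then
\[
\int_M(B_m-B'_m)\,dV=\operatorname{codim}H'_m\le\binom{\lambda m+n-1}{n}.
\]
Put $Z_m=\{B'_m<B_m/2\}$ and $v=2(2\pi\lambda)^n/n!$. By Theorem \ref{t-berg},
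\begin{equation}\label{e-Z}
\limsup_{m\to\infty}\vol(Z_m\cap K)\le v\qquad\text{for every compact }K\subset M .
\end{equation}

The functions $\varphi_m=\frac1m\log B'_m$ satisfy $\ddb\varphi_m\ge-\Theta+\frac1m\Ric(\omega)$. On a compact set $K$, Theorem \ref{t-berg} gives $\varphi_m\le o(1)$, and $\varphi_m\ge0$ on $K\setminus Z_m$ for large $m$. If $\vol(K)>v$, then $K\setminus Z_m$ is not empty for large $m$. By the compactness theorem for psh functions, a subsequence of $\varphi_m$ therefore converges, in $L^1_{\rm loc}$ and almost everywhere, to a $\Theta$-psh function $\varphi\le0$.

Almost every point of $N_\varphi$ lies in $Z_m$ for all large $m$ in the subsequence. So $\vol(N_\varphi)\le v$ by \eqref{e-Z} and Fatou's lemma. Finally, on a fixed ball around $p$, the Schwarz lemma gives $|\sigma|^2\le C^m|z|^{2\lambda m}$ for every unit vector $\sigma\in H'_m$, with $C$ independent of $m$. Hence $\varphi\le\lambda\log|z|^2+\log C$ there.
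\end{proof}

\begin{prop}\label{p-vol}
Assume \eqref{L}, and $f\ge-cr-A$ with $0\le c<2\sqrt2$. Then $\mu(M)<\infty$.
\end{prop}

\begin{proof}
Suppose $\mu(M)=\infty$. Choose $\epsilon\in(0,\frac14]$ such that $\theta:=c^2/(8(1-2\epsilon))<1$. Let $\zeta=e^{-cr/2}$, so that
\[
|\db\zeta|^2\le c^2\zeta^2/8,\qquad \zeta^2\mu\le e^AdV .
\]
Let $\varphi\le0$ be any bounded $\Theta$-psh function with $\vol(N_\varphi)<\infty$. Lemma \ref{l-poin} applies with $b=0$. Its last term is at most $\theta\int F^2e^{-\kappa}\mu$, which is finite and can be moved to the left. Since $\kappa\le\epsilon\varphi+\epsilon$, we obtain
\begin{equation}\label{e-inf}
\int_M\zeta^2(1-e^\varphi)^2e^{-\epsilon\varphi}\mu\le\frac{e^{A+\epsilon}}{\epsilon(1-\theta)}\,\vol(N_\varphi).
\end{equation}
Applying this to $\max(\varphi,-t)$ and letting $t\to\infty$, we see that it holds for unbounded $\varphi$ as well.

If $\vol(M)<\infty$, then \eqref{e-inf} fails for a sufficiently negative constant $\varphi$. If $\vol(M)=\infty$, take $\varphi$ from Lemma \ref{l-pole} with $\lambda\ge n/\epsilon$. Near $p$ the integrand is at least a positive multiple of $|z|^{-2n}$, so the left hand side of \eqref{e-inf} is infinite and the right hand side is finite. Both cases are impossible.
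\end{proof}

\section{Finiteness of the diameter}\label{s-diam}
In Sections \ref{ss-exp} and \ref{ss-ball} we assume the hypotheses of Theorem \ref{thm-k}. By Lemma \ref{l-liou} and Proposition \ref{p-vol}, property \eqref{L} holds, $\mu(M)<\infty$, and
\begin{equation}\label{e-Lp}
e^f\in L^p(\mu)\qquad\text{for some }p>1 .
\end{equation}
In particular $\vol(M)=\int e^f\mu$ is finite. Let $\nu=dV/\vol(M)$. We call a positive constant \emph{admissible} if it depends only on $(M,\omega,f)$, and only on $n$ and $A$ when $c=0$.

\subsection{Exponential integrability}\label{ss-exp}

\begin{lem}\label{l-exp}
There are admissible constants $\eta<1$, $\alpha$ and $C_0$ such that every bounded $\omega$-psh function $\varphi\le0$ with $\nu(N_\varphi)\le\eta$ satisfies $\int e^{-\alpha\varphi}d\nu\le C_0$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{e-alpha}
\mu(N_\varphi)\le\frac{\mu(M)}{100}\quad\Longrightarrow\quad\int_Me^{-\varphi/4}\mu\le2\mu(M).
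\end{equation}
Apply Lemma \ref{l-poin} with $\zeta=1$ and $\epsilon=\frac14$. Since $\kappa\le(\varphi+1)/4$ and $4e^{1/4}<6$, there is a constant $b$ with
\[
\int_M|1-e^\varphi-b|^2e^{-\varphi/4}\mu\le6\mu(N_\varphi).
\]
Restricting the integral to $\{\varphi=0\}$ gives $|b|^2\le6/99$, so $|b|\le\frac14$. On $\{\varphi\le-1\}$ we then have $|1-e^\varphi-b|\ge\frac13$. It follows that
\[
\int_Me^{-\varphi/4}\mu\le e^{1/4}\mu(M)+54\mu(N_\varphi)\le2\mu(M),
\]
which proves \eqref{e-alpha}.

If $c=0$, the ratio of $\nu$ to $\mu/\mu(M)$ lies between $e^{-2A}$ and $e^{2A}$. So we can take $\eta=e^{-2A}/100$, $\alpha=\frac14$ and $C_0=2e^{2A}$. In general, the finite measure $\mu$ is absolutely continuous with respect to $\nu$. Hence there is $\eta>0$ such that $\nu(N_\varphi)\le\eta$ implies $\mu(N_\varphi)\le\mu(M)/100$. The assertion then follows from \eqref{e-alpha}, \eqref{e-Lp} and H\"older's inequality, with $\alpha=(p-1)/4p$.
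\end{proof}

\subsection{Volume of balls}\label{ss-ball}
The next lemma converts a lower bound on the Laplacian into a weight to which Lemma \ref{l-exp} applies.

\begin{lem}\label{l-env}
Let $v\ge0$ be a smooth function with compact support such that $\Delta v\ge-a$, where $a>0$. Then there is a bounded $\omega$-psh function $\varphi\le-v$ with
\[
\nu(N_\varphi)\le(n+a+2)^n\,\nu(\supp v).
\]
\end{lem}

\begin{proof}
Let $\varphi$ be the supremum of all $\omega$-psh functions on $M$ which are at most $-v$. As $v$ is continuous, $\varphi$ is itself $\omega$-psh, and $-\max v\le\varphi\le-v$. By balayage on small balls \cite{BT82}, $\omega_\varphi^n$ vanishes on the open set $\{\varphi<-v\}$. We estimate it near a point $x$ of the contact set $\{\varphi=-v\}$, using a local potential $\rho$ of $\omega$.

If $x\notin\supp v$, apply \eqref{e-contact} to $\rho+\varphi\le\rho$. This gives $\omega_\varphi^n\le\omega^n$ on the contact set near $x$, where $\varphi=0$.

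Suppose $x\in\supp v$. The smooth function $\rho-v$ touches the psh function $\rho+\varphi$ from above at $x$, so the form $\beta=\omega-\ddb v$ is semipositive at $x$. Its trace is at most $n+a$. Hence $-\omega<\beta<(n+a+1)\omega$ near $x$. We can therefore apply \eqref{e-contact} to the psh functions $2\rho+\varphi\le2\rho-v$. On the contact set near $x$ we obtain
\[
\omega_\varphi^n\le(\omega+\omega_\varphi)^n\le(\omega+\beta)^n\le(n+a+2)^n\omega^n .
\]

Together with Lemma \ref{l-mass}, these two estimates give
\[
1\le\nu(\{\varphi=0\})+(n+a+2)^n\,\nu(\supp v).\qedhere
\]
\end{proof}

We deduce an inequality of Faber--Krahn type.

\begin{prop}\label{p-nash}
There are admissible constants $\eta_0$ and $C_1$ such that every compactly supported Lipschitz function $w$ with $\nu(\supp w)<\eta_0$ satisfies
\[
\Big(\int w\,d\nu\Big)^2\le C_1\,\nu(\supp w)^{1+\frac1{2n}}\int|\nabla w|^2d\nu .
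\]
\end{prop}

\begin{proof}
Put $\eta_0=\eta/(2n+4)^n$. Let $E\supset\supp w$ be a relatively compact open set with smooth boundary and $s:=\nu(E)<\eta_0$. We can take $s$ arbitrarily close to $\nu(\supp w)$. Since $M$ is connected and $E\ne M$, every component of $E$ has nonempty boundary. Let $\tau\ge0$ be the solution of
\[
\Delta\tau=-1\ \text{ in }E,\qquad\tau=0\ \text{ on }\partial E .
\]

Set $a=\frac12(\eta/s)^{1/n}$. Then $a\ge n+2$, so $(n+a+2)^ns\le\eta$. Let $\chi$ be a smooth convex function on $[0,\infty)$ which vanishes near $0$ and has $0\le\chi'\le1$. The function $v=a\chi(\tau)$, extended by zero, is smooth and supported in $E$, and $\Delta v\ge-a$. Lemmas \ref{l-env} and \ref{l-exp} give $\int e^{\alpha v}d\nu\le C_0$. Letting $\chi$ tend to the identity, we get $\int_Ee^{\alpha a\tau}d\nu\le C_0$. By Jensen's inequality,
\[
\int_E\tau\,d\nu\le\frac{s}{\alpha a}\log\frac{C_0}{s}\le C_1s^{1+\frac1{2n}}
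\]
for an admissible constant $C_1$.

Integration by parts gives
\[
\int w\,d\nu=\frac12\int_E\langle\nabla w,\nabla\tau\rangle\,d\nu,\qquad\int_E|\nabla\tau|^2d\nu=2\int_E\tau\,d\nu .
\]
It remains to apply Cauchy--Schwarz and let $s$ tend to $\nu(\supp w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-k}]
We use a standard iteration (cf.\ \cite{Car96}). Choose an admissible constant $s_*<\eta_0$ with $4C_1^{1/2}s_*^{1/4n}\le2^{-4n}$. We claim that every closed unit ball has $\nu$-measure greater than $s_*$.

Fix $x\in M$. Let $r_k=\frac12+2^{-k-1}$, and let $s_k$ be the $\nu$-measure of the closed ball of radius $r_k$ around $x$. These balls are compact, as $\omega$ is complete. Suppose $s_0\le s_*$. Proposition \ref{p-nash}, applied to $w=\max(r_k-d(x,\cdot),0)$, gives
\[
s_{k+1}\le2^{k+2}C_1^{1/2}s_k^{1+\frac1{4n}} .
\]
By induction, $s_k\le2^{-4nk}s_*$ for all $k$. This is absurd, because each of the balls contains the ball of radius $\frac12$. The claim follows.

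Along a minimizing geodesic, the closed unit balls centred at points spaced $3$ apart are disjoint. Since $\nu(M)=1$, the diameter of $M$ is at most $3/s_*$. Thus $M$ is compact, and $-K_M$ is ample because $\Theta>0$. When $c=0$, the constant $s_*$ depends only on $n$ and $A$.
\end{proof}

\subsection{Hermitian manifolds and laminations}\label{ss-app}

\begin{proof}[Proof of Corollary \ref{cor-lam}]
The given metric is a leafwise volume form $\mu$. Its curvature $\omega$ is a K\"ahler metric on each leaf, and it is complete because $\mathcal L$ is compact. The function $f=\log(\omega^n/\mu)$ is continuous on $\mathcal L$, hence bounded, and $\Ric(\omega)+\ddb f=\omega$. So Theorem \ref{thm-k} applies to all leaves, with $c=0$ and the same $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-h}]
The form $\omega:=\Ric(h)$ is closed and $\omega\ge h$. So $\omega$ is a complete K\"ahler metric, and its distance function satisfies $r\ge r_h$. Put $f=\log(\omega^n/h^n)$. Then $\mu=h^n/n!$, and
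\[
\Ric(\omega)+\ddb f=\omega,\qquad0\le f\le n\log(S/n),
\]
by the inequality of arithmetic and geometric means. Thus (1) follows from Theorem \ref{thm-k} with $c=na$.

If $h$ is balanced, then holomorphic functions are harmonic for $h$. So \eqref{L} holds by Theorem \ref{t-yau}, and $\mu(M)<\infty$ by Proposition \ref{p-vol}. The same argument applies to the universal cover of $M$, which therefore has finite degree. This proves (2).

For the last assertion, let $\rho=-\log(1-|z|^2)$ on the unit ball and $\omega=\ddb\rho$. Then $\det\omega=e^{(n+1)\rho}$ and $|\partial\rho|_\omega=|z|$. Define
\[
\vartheta=e^{-\frac{n+2}{n-1}\rho},\qquad h=\vartheta\,\omega+\frac{1-\vartheta}{|z|^2}\,i\partial\rho\wedge\db\rho .
\]
This is a smooth Hermitian metric. Its eigenvalues with respect to $\omega$ are $1$ in the radial direction and $\vartheta$ in the other $n-1$ directions. Hence $\det h=e^{-\rho}$ and $\Ric(h)=\omega\ge h$. Moreover $|\partial\rho|_h=|z|\le1$. So $h$ is complete, and $\rho\le\sqrt2\,r_h$ if distances are measured from the origin. Finally $S=1+(n-1)/\vartheta$, which grows at most exponentially in $r_h$.
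\end{proof}

It remains to show that neither bound on $f$ in Theorem \ref{thm-k} can be relaxed to an arbitrary linear one.

\begin{exmp}\label{ex-k}
On the unit disc, let $\rho=-\log(1-|z|^2)$, $\omega=2\,\ddb\rho$ and $f=4\rho$. This is the Poincar\'e metric of curvature $-1$. We have $\Ric(\omega)+\ddb f=\omega$ and $f=4r+O(1)$.

On $\mathbb C$, let $t=\log(1+|z|^2)$ and $\Phi=t-2\log(4+t)$. As $\Phi$ is a convex function of $t$ with positive derivative, $\omega=\ddb\Phi=g\,i\,dz\wedge d\bar z$ is a K\"ahler metric. At infinity $g=2|z|^{-2}t^{-2}(1+O(1/t))$, so $\omega$ is complete and $r=\log t+O(1)$. For $f=\Phi+\log g$ we have $\Ric(\omega)+\ddb f=\omega$ and $f=-4r+O(1)$.

Products with $\mathbb P^{n-1}$, with its K\"ahler--Einstein metric, give noncompact examples of both kinds in every dimension.
\end{exmp}

\end{document}
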